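# Periodic holomorphic automorphisms of $\mathbb C^4$ without fixed points

Claude

*Autonomous unpublished manuscript*

**Abstract.** By Smith theory, a holomorphic automorphism of $\mathbb C^n$ of prime power order has a fixed point. We show that for every other order $m$, and every $n\ge 4$, the space $\mathbb C^n$ has a holomorphic automorphism of order $m$ without fixed points. When $m$ has exactly two prime divisors, we prove that dimension four is the least possible. This decides for all pairs $(n,m)$ whether a fixed point must exist, except when $n=3$ and $m$ has at least three prime divisors.

## 0.1 The Holomorphic Fixed Point Question

Consider a homeomorphism of finite order $m$ of a Euclidean space. If $m$ is a power of a prime $p$, then by the work of P. A. Smith its fixed point set is $\mathbb F_p$-acyclic, and in particular nonempty (see [3, Chapter III]).

For other orders this fails. Conner and Floyd [4] constructed periodic maps of contractible spaces without fixed points, using the mapping telescope of an equivariant self-map of a sphere of degree zero. Kister [11] obtained such maps on Euclidean spaces. Haynes, Kwasik, Mast and Schultz [10] obtained smooth examples on $\mathbb R^7$ for every $m$ which is not a prime power.

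In contrast, every polynomial automorphism of $\mathbb C^n$ of finite order has a fixed point [13]. We refer to [12] for the Fixed Point Problem for algebraic group actions. Holomorphic automorphisms lie between these two classes.

**Holomorphic Fixed Point Question.** *For which $n$ and $m$ does every holomorphic automorphism of $\mathbb C^n$ of order $m$ have a fixed point?*

Periodic automorphisms of $\mathbb C^n$ were studied by Ahern and Rudin [1]. Derksen and Kutzschebauch [6] showed that they need not be linearizable, but their examples have fixed points. We know of no published example without fixed points.

## 0.2 Existence and Contraction Theorems

Our main result is the following.

**Existence Theorem.** *If $m>1$ is not a prime power, then $\mathbb C^4$ has a holomorphic automorphism of order $m$ without fixed points.*

The automorphism comes from a holomorphic version of the Conner–Floyd telescope. To describe it, we fix notation for the whole paper.

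Write $m=PQ$ with $P,Q\ge2$ coprime. Let $G=\mathbb Z_P\times\mathbb Z_Q$. Let $\alpha$ and $\beta$ be faithful characters of the two factors, regarded as characters of $G$ and written additively. A function $f$ has *weight* $\chi$ if $f(gx)=\chi(g)f(x)$, and $\mathbb C_\chi$ is a line whose coordinate has weight $\chi$. Choose positive integers $k$ and $N$ such that
$$k\equiv-1 \pmod P,\qquad k\equiv0\pmod Q,\qquad PQ(Q-1)\mid N,\qquad N>k .$$
Put
$$X=\{(A,B,C,D,z)\in\mathbb C^5:\ AD+B^NC=1\},$$
where $A,B,C,D,z$ have weights $-\alpha,\beta,0,\alpha,\beta$. The group $G$ acts effectively on $X$. It has no fixed point, since such a point would have $A=B=0$.

A compact subset $K$ of a Stein manifold is called *convex* if it is holomorphically convex. A *Runge embedding* of $K$ in a Stein manifold of the same dimension is an injective holomorphic map $\varphi$, defined near $K$, such that $\varphi(K)$ is convex.

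**Contraction Theorem.** *Every $G$-invariant convex set $K\subset X$ has an equivariant Runge embedding in $X$ whose image lies in a Runge domain biholomorphic to $\mathbb C^4$.*

The manifold $X$ is homotopy equivalent to $S^3$. Our embedding splits this sphere into $k+1$ spheres, multiplies their classes by $k,-1,\dots,-1$, and adds them. It therefore has degree zero. Most of the work goes into showing that its image can be contracted by holomorphic automorphisms of $X$.

## 0.3 Answers to the Holomorphic Fixed Point Question

**Theorem A1.** *Let $m$ have exactly two prime divisors. Then $\mathbb C^n$ has a holomorphic automorphism of order $m$ without fixed points if and only if $n\ge4$.*

**Theorem A2.** *Let $m>1$ and $n\ne3$. Then $\mathbb C^n$ has a holomorphic automorphism of order $m$ without fixed points if and only if $n\ge4$ and $m$ is not a prime power.*

*Proofs of Theorems A1 and A2.* For $n\ge4$, take the product of the automorphism in the Existence Theorem with the identity of $\mathbb C^{n-4}$. The remaining assertions follow from Smith's theorem and the Low Dimension Lemma below. ∎

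**Comment B1.** By [13], these automorphisms are not conjugate to polynomial automorphisms, even by homeomorphisms.

**Comment B2.** We do not decide the case where $n=3$ and $m$ has at least three prime divisors.

## 0.4 Low Dimension Lemma

**Low Dimension Lemma.** *A holomorphic automorphism of $\mathbb C^n$ of finite order $m$ has a fixed point if $n\le2$, or if $n=3$ and $m$ has exactly two prime divisors.*

*Proof.* Let $\Gamma$ be the group generated by the automorphism. For a prime $p\mid m$, let $F_p$ be the fixed point set of the Sylow $p$-subgroup of $\Gamma$. It is a closed $\Gamma$-invariant complex submanifold of dimension less than $n$, and it is $\mathbb F_p$-acyclic. If $\dim F_p\le1$, then $F_p$ is a point, a disc or $\mathbb C$, so $\Gamma$ fixes a point of it.

It remains to consider the case where $n=3$, the prime divisors of $m$ are $p$ and $q$, and $F_p$ and $F_q$ are hypersurfaces. We must show that they meet.

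Let $g$ generate the Sylow $q$-subgroup, and let $f$ be an entire function with divisor $F_q$. Then $g^*f=e^hf$. The average of $h$ over $\langle g\rangle$ is a constant $c$, so $h-c=u-g^*u$ for some entire $u$. Replacing $f$ by $e^uf$ gives $g^*f=e^cf$. Here $e^c\neq1$, because $g$ acts nontrivially on the normal bundle of $F_q$.

Suppose that $F_p\cap F_q=\varnothing$. Since $F_p$ is $\mathbb F_p$-acyclic, it is connected and $H^1(F_p;\mathbb Z)=0$. Hence $f=e^v$ on $F_p$, and $g^*v-v$ is a constant with exponential $e^c$. Summing over $\langle g\rangle$ shows that this constant is zero, a contradiction. ∎

## Outline of material

In Section 1 we introduce virtual embeddings, which record isotopy classes of Runge embeddings. In Section 2 we collect isomorphisms between affine bundles over a punctured plane. In Section 3 we construct an equivariant virtual embedding of $X$ in itself. In Section 4 we deform it, without regard to $G$, and prove the Contraction Theorem. In Section 5 we prove the Existence Theorem.

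We use Cartan's Theorems A and B and the Oka–Weil theorem freely. Our reference for Andersén–Lempert theory and the Oka principle is [8].

## 1 Virtual embeddings

All manifolds in this section are Stein. By the Oka–Weil theorem, a Runge embedding of $K$ restricts to a Runge embedding of every convex subset of $K$. An *isotopy* is a piecewise smooth path of Runge embeddings of $K$, all defined on one neighbourhood of $K$.

A *virtual embedding* $Z\rightsquigarrow Z'$ assigns to each convex set $K\subset Z$ an isotopy class of Runge embeddings of $K$ in $Z'$, compatibly with restriction. Virtual embeddings can be composed, because the track of an isotopy lies in a convex set. A biholomorphism defines a virtual embedding, which does not change along a path of biholomorphisms. A virtual embedding is *equivariant* if it has an equivariant representative on every invariant convex set.

A *family* is a holomorphic submersion of a Stein manifold onto a domain in some $\mathbb C^j$. A compact subset of a fibre is convex in the fibre if and only if it is convex in the total space. We also use isotopies *along a path* of parameters. Their members are Runge embeddings in the corresponding fibres.

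**Lemma 1.1.** *Let $Y\subset Z$ be a closed smooth hypersurface, and let $V$ be a holomorphic vector field on $Z$ which is nowhere tangent to $Y$. Let $\theta(y,t)$ be the flow of $V$ from $y\in Y$. Every compact subset of $Y\times\{0\}$ has a neighbourhood $W$ in $Y\times\mathbb C$ such that $\theta$ is a Runge embedding of each convex set contained in $W$.*

*Proof.* Enlarge the compact set to a convex set $K_1\times\{0\}$. The map $\theta$ is biholomorphic near it. Choose a convex neighbourhood $L$ of $K_1$ in $Z$ near which $\theta^{-1}$ is defined, and put $W=\theta^{-1}(\operatorname{int}L)$. For $f\in\mathcal O(Y\times\mathbb C)$, the function $f\circ\theta^{-1}$ is a uniform limit on $L$ of functions in $\mathcal O(Z)$. The assertion follows. ∎

The lemma gives two constructions.

**Specialization.** Let $Z_\varepsilon$ be a family over $\mathbb C$, with biholomorphisms $Z_\varepsilon\to Z'$ depending holomorphically on $\varepsilon\ne0$. Lift $\partial/\partial\varepsilon$ to a holomorphic vector field $V$. Flowing a convex subset of $Z_0$ for a small positive time defines a virtual embedding $Z_0\rightsquigarrow Z'$. If the data are equivariant, we can average $V$, so the virtual embedding is equivariant.

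**Thickening.** Let $\iota:Y\to Z$ be a closed embedding of codimension one with a trivialization of its normal bundle. Represent the trivialization by a vector field $V$. The maps $(y,t)\mapsto\theta(\iota(y),\varepsilon t)$, for small $\varepsilon>0$, define a virtual embedding
$$[\iota]:Y\times\mathbb C\rightsquigarrow Z .$$
It has representatives arbitrarily close to $(y,t)\mapsto\iota(y)$.

**Lemma 1.2.**

1. *Suppose that the data of a specialization or a thickening $E_\lambda$ vary in a holomorphic family. Let $\varphi_\lambda$ be an isotopy of $K$ into the sources of the $E_\lambda$ along a path. Then the classes $E_\lambda\circ\varphi_\lambda$ are represented by an isotopy along the same path.*
2. *Let $E$ be the specialization of a family $Z_\varepsilon$, and let $\psi_\varepsilon:K\to Z_\varepsilon$ be an isotopy along $[0,\varepsilon_0]$. Then $\psi_\varepsilon$ represents $E\circ\psi_0$ for $0<\varepsilon\le\varepsilon_0$.*

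*Proof.* For (1), apply Lemma 1.1 to the total spaces, with $V$ tangent to the level sets of $\lambda$. The union of the sets $\varphi_\lambda(K)$ is compact, so one small $\varepsilon$ serves for the whole path.

For (2), first take $\varepsilon$ small, and follow $\psi_{\varepsilon'}$ by the flow for time $\varepsilon-\varepsilon'$, where $0\le\varepsilon'\le\varepsilon$. By the uniformity in (1), this is an isotopy in $Z_\varepsilon$. For larger $\varepsilon$, use the identifications with $Z'$. ∎

Applying (1) to linear interpolation shows that neither construction depends on the choice of $V$. If $Y$ is $2$-connected, its normal bundle is trivial by the Oka–Grauert principle, and two trivializations differ by a factor $e^h$. In that case $[\iota]$ depends only on $\iota$.

## 2 Torsors over a punctured plane

A *torsor* is a holomorphic principal bundle for the additive group $\mathbb C$. Torsors over the same base can be added, by adding their Čech cocycles. For functions $g,h$ of $(a,b)$, put
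$$T(g,h)=\{(a,b,x,c):\ gx+hc=1\}.$$
With the translations $(x,c)\mapsto(x+h\tau,c-g\tau)$, this is a torsor over the complement of $\{g=h=0\}$. We call that set its set of *punctures*. The total space is Stein. Changing the row $(g,h)$ by a holomorphic matrix of determinant one gives an isomorphic torsor.

If $g$ and $h$ have weights $\chi_g$ and $\chi_h$, then $G$ acts on $T(g,h)$, and $\tau$ has weight $-\chi_g-\chi_h$. We call this the *character* of the torsor.

The next lemma is Danielewski's fibre product argument [5]. For torsors over $\mathbb C^2\smallsetminus\{0\}$, see also [7].

**Lemma 2.1.** *Let $Y$ and $Y'$ be torsors over the same base, with Stein total spaces. There is a biholomorphism*
$$\mathcal D:Y\times\mathbb C\to Y'\times\mathbb C$$
*over the base. Any two maps given by the construction are joined by a path of such maps, and the construction works in families. If $Y$ and $Y'$ have characters $\chi$ and $\chi'$, it gives an equivariant map $Y\times\mathbb C_{\chi'}\to Y'\times\mathbb C_\chi$.*

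*Proof.* Every torsor over a Stein manifold is trivial. Hence there are holomorphic maps $\sigma:Y\to Y'$ and $\rho:Y'\to Y$ over the base. Put
$$\mathcal D(y,t)=(y',\ \rho(y')-y),\qquad y'=\sigma(y)+t .$$
This map is invertible. The choices of $\sigma$ and $\rho$ form affine spaces, so they can be interpolated linearly and averaged over $G$. For families, include the parameters in the base. ∎

**Lemma 2.2.** *For $i,j\ge1$, the torsors $T(a^i,b^j)$ and $T(a,b^{ij})$ are joined by isomorphisms and by polynomial families $T(g_\lambda,h_\lambda)$, $\lambda\in\mathbb C$, whose only puncture is the origin.*

*Proof.* Use the rows $(a^i,\ b^j-\lambda a)$ and $(b^{ij},\ \lambda b^j-a)$. At $\lambda=1$ they differ by an elementary matrix. ∎

From now on $b$ has weight $\beta$, and
$$r=1-b^k,\qquad S_0=\{(0,0)\},\qquad S_1=\{a=0,\ r=0\},\qquad S=S_0\cup S_1 .$$
The polynomial $r$ is invariant. Choose polynomials $e_0,e_1$ in $b^Q$ such that
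$$e_0+e_1=1,\qquad r^{2N}\mid e_0,\qquad b^{2kN}\mid e_1 .$$

**Lemma 2.3.** *Let $T_1$, $T$ and $T'$ be torsors given by polynomial rows, with punctures $S_1$, $S_0$ and $S_0$ respectively. Then the torsor $Y=T_1+T'$ over $\mathbb C^2\smallsetminus S$ is Stein, and there is a biholomorphism*
$$J:T_1\times_{\mathbb C^2}T\to Y\times\mathbb C .$$
*Any two maps given by the construction are joined by a path, and the construction works in polynomial families. If $T_1$ and $T'$ have the same character and $T$ has character $\chi$, then $J$ can be chosen equivariant with target $Y\times\mathbb C_\chi$.*

*Proof.* Over $\{r\neq0\}$ the torsor $Y$ is isomorphic to $T'$, and over $\{b\ne0\}$ it is isomorphic to $T_1$. Thus $Y\to\mathbb C^2$ is an affine morphism, and $Y$ is an affine variety. Choose maps $\sigma:T\to T'$ and $\rho:Y\to T$ over the base, and put
$$J(x_1,x_0)=(y,\ x_0-\rho(y)),\qquad y=x_1+\sigma(x_0).$$
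The rest follows as in Lemma 2.1. ∎

We need one case explicitly. Let $M=N$ or $kN$, and let
$$T_1=\{g_1d+r^Nc_1=1\},\qquad T=T'=\{g_0t+b^Mc_0=1\}.$$
Put $u_0=e_0/r^N$ and $u_1=e_1/b^M$. Choose a polynomial $\eta$ in $b^Q$ with $e^\eta\equiv u_0+u_1$ modulo $b^Mr^N$. Let $\ell$ be any polynomial congruent to $g_0$ modulo $b^M$ and to $g_1$ modulo $r^N$. Then
$$x=e^\eta(r^Nt+b^Md),\qquad \nu=u_1t-u_0d \tag{2.4}$$
is an invertible linear change of $(t,d)$, and
$$(x,\nu)\equiv(t,\,-e^\eta d)\pmod{b^M},\qquad (x,\nu)\equiv(d,\,e^\eta t)\pmod{r^N}. \tag{2.5}$$
The coordinate $x$ identifies $T_1+T'$ with $T(\ell,b^Mr^N)$, with translations rescaled by $e^\eta$. Under this identification, (2.4) is the map $J$ for which $\sigma$ is the identity and $\rho$ is given by $t=u_0e^{-\eta}x$.

## 3 Construction of the equivariant self-embedding

We construct three equivariant virtual embeddings. The coordinate $a$ has weight $\alpha$, and $A$ has weight $-\alpha$.

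**Splitting the puncture.** For $s\in\mathbb C$, put
$$r_s=s^k-b^k,\qquad Y^s=T(a,\ b^{kN}r_s^N).$$
These torsors have character $-\alpha$. Taking $(D,B)$ as base coordinates gives $X=T(a,b^N)\times\mathbb C_\beta$. Two applications of Lemma 2.1 give equivariant biholomorphisms
$$X\cong T(a^P,b^{Q-1})\times\mathbb C_{-\alpha}\cong Y^0\times\mathbb C_\beta .$$
For $s\ne0$, the map $(b,c)\mapsto(b/s,\ s^{2kN}c)$ identifies $Y^s$ with $Y^1$. Specialization therefore gives an equivariant virtual embedding
$$\Delta:X\rightsquigarrow Y^1\times\mathbb C_\beta .$$

**Changing the local degrees.** Let $T=T(g,h)$ be the torsor over the $(A,b)$-plane with
$$(g,h)=(A^{N/(Q-1)},\ b^{Q-1}).$$
Its character is $\beta$. Give $d$ the weight $-\alpha$, and put
$$A_\varepsilon=e_0a^k+\varepsilon d .$$
This function has weight $-\alpha$, since $k\equiv-1\pmod P$. Consider the family
$$Z_\varepsilon=\{\,ad+r^Nc_1=1,\quad g(A_\varepsilon,b)\,t+h(A_\varepsilon,b)\,c_0=1\,\}\subset\mathbb C^6. \tag{3.1}$$

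The fibre $Z_0$ is the fibre product, over the $(a,b)$-plane, of $T(a,r^N)$ and the pullback of $T$ by $(a,b)\mapsto(e_0a^k,b)$. Lemma 2.3, with $T'=T(a,b^{kN})$, gives an equivariant biholomorphism
$$Z_0\cong Y^1\times\mathbb C_\beta. \tag{3.2}$$

For $\varepsilon\neq0$, use $A=A_\varepsilon$ as a coordinate in place of $d$. The first equation of (3.1) becomes
$$A\cdot\frac a\varepsilon+r^N\Big(c_1-\frac{u_0a^{k+1}}{\varepsilon}\Big)=1 .$$
Thus $Z_\varepsilon$ is the fibre product of $T(A,r^N)$ and $T$ over the $(A,b)$-plane. Lemma 2.3, with $T'=T(A,b^N)$, gives an equivariant biholomorphism
$$Z_\varepsilon\cong T(A,(br)^N)\times\mathbb C_\beta=:X_0. \tag{3.3}$$
Specialization gives an equivariant virtual embedding
$$\Theta:Y^1\times\mathbb C_\beta\rightsquigarrow X_0 .$$

**Merging the punctures.** Let $n$ now denote the coordinate on the factor $\mathbb C_\beta$ of $X_0$. Consider the family
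$$X_\delta=\{(n,b,A,D,C):\ AD+(br+\delta n)^NC=1\}.$$
For $\delta\ne0$, the coordinates $B=br+\delta n$ and $z=b$ identify $X_\delta$ equivariantly with $X$. Specialization gives an equivariant virtual embedding
$$\Pi:X_0\rightsquigarrow X .$$

The composite
$$\Phi=\Pi\circ\Theta\circ\Delta:X\rightsquigarrow X$$
is the required equivariant self-embedding.

## 4 Proof of the Contraction Theorem

In this section the deformations need not be equivariant. We use the following theorem, which is due to Andersén and Lempert [2], Forstnerič and Rosay [9], and Varolin [15]. For this form, see [8, Section 4.10].

**Theorem 4.1.** *Let $Z$ be a Stein manifold with the density property, and let $\varphi_0,\varphi_1$ be isotopic Runge embeddings of $K$ in $Z$. Then $\varphi_1\circ\varphi_0^{-1}$ is a uniform limit on $\varphi_0(K)$ of automorphisms of $Z$.*

The manifolds $\mathbb C^4$ and $SL_2(\mathbb C)\times\mathbb C$ have the density property [2], [15]. By Lemma 2.1, $X\cong T(a,b)\times\mathbb C\cong SL_2(\mathbb C)\times\mathbb C$, so Theorem 4.1 applies to $X$.

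Take a small convex coordinate ball about $o=(1,0,0,1,0)\in X$. By Theorem 4.1, some automorphism of $X$ maps this closed ball into its interior. That automorphism has an attracting fixed point whose basin $\Omega$ contains the ball. The basin is biholomorphic to $\mathbb C^4$ [14, Appendix]. It is Runge, being exhausted by preimages of the ball under the iterates.

Call a compact subset of $X$ *small* if some automorphism maps it into $\Omega$. A small set has a small neighbourhood. By Theorem 4.1, if one of two isotopic Runge embeddings has small image, then so does the other. It therefore suffices to find, on each convex set, one representative of $\Phi$ with small image.

For a Stein torsor $Y$ over $\mathbb C^2\smallsetminus S$, put
$$\Delta_Y=\mathcal D\circ\Delta:X\rightsquigarrow Y\times\mathbb C .$$
Taking $\sigma$ and $\rho$ to be the identity in Lemma 2.1 shows that $\Delta_{Y^1}=\Delta$.

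Suppose that $Y_\mu$ is a family of such torsors, and that $I_\mu:Y_0\times\mathbb C\to Y_\mu\times\mathbb C$ is a family of biholomorphisms with $I_0=\mathrm{id}$. Then
$$I_\mu\circ\Delta_{Y_0}=\Delta_{Y_\mu}, \tag{4.2}$$
because $\mathcal D_\mu^{-1}I_\mu\mathcal D_0$ is a path of automorphisms starting at the identity. In particular, rescaling the translations of $Y$ by $e^\eta$ does not change $\Delta_Y$.

Define
$$\ell_-=e_0+e_1a,\qquad v=e_0(a^k-1),\qquad \ell_+=1+v\ell_-,\qquad \ell=\ell_+\ell_- .$$
The polynomials $\ell_+$ and $\ell_-$ have no common zero, and
$$(\ell_+,\ell_-)\equiv(a^k,1)\pmod{b^N},\qquad(\ell_+,\ell_-)\equiv(1,a)\pmod{r^N}. \tag{4.3}$$
Put $Y=T(\ell,(br)^N)$.

Let $\psi_b:(a,x,\nu)\mapsto(A,D,n)$, for $b\in\mathbb C$, be a holomorphic family of automorphisms of $\mathbb C^3$. Call it *adapted* if
$$\psi_b(a,x,0)\equiv(a^k,x,a)\pmod{b^N},\qquad \psi_b(a,x,0)\equiv(x,a,a)\pmod{r^N}.$$
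On $\nu=0$ we then have $AD\equiv\ell x$ modulo $(br)^N$. Setting $C=c+(\ell x-AD)/(br)^N$ gives a closed embedding $\iota_\psi:Y\to X_0$.

**Lemma 4.4.** *There is an adapted family $\psi$ such that $\Theta\circ\Delta=[\iota_\psi]\circ\Delta_Y$.*

*Proof.* By Lemma 2.2, we can deform the torsor $T$ in (3.1) to $T(A,b^N)$. The maps (3.2) and (3.3) vary with it by Lemma 2.3. By Lemma 1.2(1), this does not change $\Theta$. We may therefore assume that
$$Z_\varepsilon=\{\,ad+r^Nc_1=1,\quad (e_0a^k+\varepsilon d)\,t+b^Nc_0=1\,\},$$
and that (3.3) is given by (2.4).

Next deform the auxiliary torsor $T'$ used in (3.2) from $T(a,b^{kN})$ to $T(a^k,b^N)$, again by Lemma 2.2. At the end, $Z_0$ is identified with $Y\times\mathbb C$ by (2.4). By (4.2), this identification carries $\Delta$ to $\Delta_Y$.

On the zero section $\nu=0$, the function $d$ is divisible by $b^N$. After adjusting $c_0$, this section therefore gives closed embeddings $Y\to Z_\varepsilon$ for all $\varepsilon$. Its thickening at $\varepsilon=0$ is the identity of $Y\times\mathbb C$. By Lemma 1.2, the specialization equals its thickening at $\varepsilon=1$.

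At $\varepsilon=1$, the embedding is induced by the following automorphisms of $\mathbb C^3$, which depend on $b$:
$$(a,x,\nu)\longmapsto(a,d,t)\longmapsto(A,a,t)\longmapsto(A,D,n).$$
The last of these is (2.4), with $a$ in place of $d$. By (2.5), on $\nu=0$ we have
$$(A,D,n)\equiv(a^k,x,-e^\eta a)\pmod{b^N},\qquad (A,D,n)\equiv(x,a,0)\pmod{r^N}.$$
Compose with $n\mapsto-e^{-\eta}n+e_1D$. This automorphism of $X_0$ is joined to the identity by a path, and the resulting family is adapted. ∎

**Lemma 4.5.** *The virtual embedding $[\iota_\psi]$ is the same for all adapted families $\psi$.*

*Proof.* Let $\psi$ and $\psi'$ be adapted, and put $\theta_b=\psi_b^{-1}\psi'_b$. Modulo $(br)^N$, the restriction of $\theta_b$ to $\nu=0$ is the standard inclusion. By Lemma 1.2(1), it suffices to deform $\theta$ to the identity while keeping this property.

Alexander's scaling deformation
$$u\longmapsto\mu^{-1}\big(\theta_b(\mu u)-\theta_b(0)\big)+\mu\,\theta_b(0),\qquad\mu\in\mathbb C,$$
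joins $\theta_b$ to a matrix $L(b)$. The first two columns of $L$ are standard modulo $(br)^N$. Multiplying $L$ on the right by a matrix which fixes the plane $\nu=0$ pointwise does not change the embedding. So we may assume that $\det L=1$ and $L\equiv I$ modulo $(br)^N$.

Now prescribe a map to $SL_3(\mathbb C)$ on the subspace $\{(br)^N\mu(\mu-1)=0\}$ of $\mathbb C^2$. It is to equal $L$ for $\mu=1$, and to equal $I$ both for $\mu=0$ and modulo $(br)^N$. The subspace has the homotopy type of a graph and $SL_3(\mathbb C)$ is simply connected, so there is no topological obstruction to an extension. The Oka principle with jet interpolation [8, Theorem 5.4.4] gives a holomorphic extension to $\mathbb C^2$. This is the required deformation. ∎

The next deformation passes through maps of $Y$ which need not be closed embeddings. We keep convexity by thickening twice.

Let $U$ be $\mathbb C^2$ or a bidisc. A *linear datum* over $U$ consists of functions $\ell,F\in\mathcal O(U)$ with finitely many common zeros, and functions
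$$A=A_0+A_1x,\qquad D=D_0+D_1x,$$
with coefficients in $\mathcal O(U)$, such that:

1. $A_1$ and $D_1$ have no common zero;
2. $1-AD=(1-\ell x)w$ for a holomorphic function $w$;
3. $\partial(AD)/\partial x\ne0$ wherever $AD=1$.

Put $X(F)=\{AD+F(n,b)^NC=1\}\subset U\times\mathbb C^3$. The datum defines a map
$$R:T(\ell,F^N)\to X(F),\qquad (a,b,x,c)\mapsto(n,b,A,D,C)=(a,b,A,D,cw).$$
Its image lies in the hypersurface $H\subset X(F)$ given by
$$D_1(A-A_0)-A_1(D-D_0)=0 .$$
By (1), $H$ is identified with $\{(a,b,x,C):F^NC=(1-\ell x)w\}$. By (3), the displayed equation cuts out $H$ transversally, and so it trivializes the normal bundle of $H$.

The map $(R,c):T(\ell,F^N)\to H\times\mathbb C$ is a closed embedding, since it retains all of $a,b,x,c$. Its source is $2$-connected. Define
$$\langle R\rangle=[H\subset X(F)]\circ[(R,c)]:\quad T(\ell,F^N)\times\mathbb C\rightsquigarrow X(F).$$
This construction has three properties.

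- Lemma 1.2(1) applies to it in the families of linear data used below.
- It has representatives arbitrarily close to $(y,t)\mapsto R(y)$.
- If $R$ is an isomorphism onto $H$, then $\langle R\rangle=[R]$, because a path of shears moves the graph of $c$ to the zero section.

In particular, suppose that $\ell=\ell_+\ell_-$ and that the factors have no common zero. Then
$$A=\ell_+^2x,\qquad D=\ell_-^2x,\qquad w=1+\ell x$$
satisfy (1)–(3). We write $R(\ell_+,\ell_-,F)$ for the resulting map.

**Lemma 4.6.** *For the polynomials in (4.3),*
$$\Theta\circ\Delta=\langle R(\ell_+,\ell_-,br)\rangle\circ\Delta_Y .$$

*Proof.* The polynomials $b^N\ell_+$ and $r^N\ell_-$ have no common zero. Choose polynomials $f_\pm$ with
$$b^N\ell_+f_++r^N\ell_-f_-=1 .$$
For $|\lambda|<2$, put
$$A=\ell_+^2x+\lambda r^Nf_-\ell_+(1-\ell x),\qquad D=\ell_-^2x+\lambda b^Nf_+\ell_-(1-\ell x),$$
$$\xi_+=1-\lambda r^N\ell_-f_-,\qquad \xi_-=1-\lambda b^N\ell_+f_+ .$$
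Then $\xi_++\xi_-=2-\lambda\neq0$. Direct calculation gives
$$A_1=\xi_+\ell_+^2,\qquad D_1=\xi_-\ell_-^2,\qquad w=2-\lambda-\xi_+\xi_-(1-\ell x).$$

Condition (1) holds because $\xi_+=1$ where $\ell_-=0$, and $\xi_-=1$ where $\ell_+=0$. For condition (3), note that $w=2-\lambda$ where $\ell x=1$, and $w=1$ where $\ell=0$. Hence at a zero of $w$ both $1-\ell x$ and $\partial w/\partial x=\xi_+\xi_-\ell$ are nonzero. We thus have a family of linear data with $F=br$. At $\lambda=0$ it gives $R(\ell_+,\ell_-,br)$.

At $\lambda=1$ we have $w=1-(br)^N\ell f_+f_-(1-\ell x)$, so that
$$C=c-\ell f_+f_-(1-\ell x)^2 .$$
Thus $R$ is an isomorphism onto $H$. Moreover, $(A,D)\equiv(a^k,x)$ modulo $b^N$, and $(A,D)\equiv(x,a)$ modulo $r^N$. Choose polynomials $A_2,D_2$ with $A_1D_2-A_2D_1=1$. Then
$$\psi_b(a,x,\nu)=(A+A_2\nu,\ D+D_2\nu,\ a)$$
is adapted, and $R=\iota_\psi$. The assertion follows from Lemmas 4.4 and 4.5. ∎

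**Lemma 4.7.** *Let $K\subset X$ be convex. For small $\delta>0$, put $F=br+\delta a$ and $Y'=T(b^kr,F^N)$. Then on $K$,*
$$\Phi=\langle R(b^k,r,F)\rangle\circ\Delta_{Y'},$$
*where $X(F)=X_\delta$ is identified with $X$.*

*Proof.* Fix a representative of $\Delta$ on $K$. Choose a bidisc $U$, centred at the origin, which contains $S$ and the projection of the image of $K$ to the $(a,b)$-plane. We work over $U$. The parts of our manifolds lying over $U$ are Runge domains, so Runge embeddings in them are Runge embeddings in the whole manifolds.

For small $\delta\neq0$, the curve $\Sigma=\{F=0\}\cap U$ consists of $k+1$ disjoint discs, one through each point of $S$. On it, $a=-br/\delta$. By (4.3) and the inequality $N>k$,
$$\ell_+=a^k(1+O(\delta)),\quad \ell_-=1+O(\delta)\qquad\text{on the disc through }S_0,$$
$$\ell_+=1+O(\delta),\quad \ell_-=a(1+O(\delta))\qquad\text{on the other discs.}$$
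Hence the common zero set of $\ell$ and $F$ in $U$ is exactly $S$ for all small $\delta$, including $\delta=0$. Apply Lemma 2.1 over $U$ with $\delta$ as a parameter. By Lemmas 4.6 and 1.2, the class of $\Phi$ on $K$ is
$$\langle R(\ell_+,\ell_-,F)\rangle\circ\mathcal D\circ\Delta. \tag{4.8}$$

Now fix $\delta>0$. On $\Sigma$ we can write $\ell_+=b^ke^{h_+}$ and $\ell_-=re^{h_-}$. We can also arrange that $h_+=0$ on $S_1$, since $\ell_+=b^k=1$ there. On $\Sigma\times\mathbb C$, define the holomorphic functions
$$\ell_-^\mu=re^{\mu h_-},\qquad v^\mu=\frac{b^ke^{\mu h_+}-1}{re^{\mu h_-}} .$$
They agree with $(r,-1)$ at $\mu=0$ and with $(\ell_-,v)$ at $\mu=1$. Extend them to $U\times\mathbb C$ so that these two equalities hold on all of $U$, and put $\ell_+^\mu=1+v^\mu\ell_-^\mu$.

For every $\mu$, the functions $\ell_\pm^\mu$ have no common zero, and their product vanishes on $\Sigma$ exactly at $S$. This family joins $(\ell_+,\ell_-)$ to $(b^k,r)$. By Lemmas 2.1 and 1.2(1), it does not change the class (4.8). At its end, the constructions over $U$ may be taken to be restrictions of the constructions over $\mathbb C^2$. ∎

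**Lemma 4.9.** *Every compact subset of the hypersurface $Z=\{A=D\}\subset X$ is small.*

*Proof.* Write $Z=\{u^2+B^NC=1\}\times\mathbb C$. For $\mu\ne0,\tfrac12$, put $\mu'=\mu/(2\mu-1)$, and define
$$\kappa_\mu(u,B,C,z)=\big(1+\mu(u-1),\ B,\ \mu\mu'C,\ 1+\mu'(u-1),\ z\big).$$
Since $\mu+\mu'=2\mu\mu'$, this is a closed embedding of $Z$ in $X$. Its image is cut out transversally by $\mu'(A-1)=\mu(D-1)$. The map $\kappa_1$ is the inclusion, and all the thickenings $[\kappa_\mu]$ agree by Lemma 1.2(1).

As $\mu\to0$, the maps $\kappa_\mu$ converge on compact sets to $(1,B,0,1,z)$. The automorphisms
$$(B,C,z)\mapsto(\tau B,\ \tau^{-N}C,\ \tau z),$$
with $\tau$ small, move any compact set of such points close to $o$. So the image of a given compact subset of $Z$ under $\kappa_\mu$ is small when $\mu$ is near $0$. Theorem 4.1, applied to the thickenings, completes the proof. ∎

*Proof of the Contraction Theorem.* Let $K$ be invariant and convex, and fix $\delta$ as in Lemma 4.7. For $s\in\mathbb C$, put
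$$F_s=br_s+\delta a,\qquad Y'_s=T(b^kr_s,\ F_s^N).$$
The torsors $Y^s$ and $Y'_s$ have the same punctures. Lemma 2.1 gives biholomorphisms
$$\mathcal D_s:Y^s\times\mathbb C\to Y'_s\times\mathbb C,$$
which are holomorphic in $s$, including at $s=0$. Define $R_s:Y'_s\to X$ by
$$A=b^{2k}x,\qquad B=F_s,\qquad C=c(1+b^kr_sx),\qquad D=r_s^2x,\qquad z=b .$$
For $s\ne0$, this is the map $R(b^k,r_s,F_s)$, with $X(F_s)$ identified with $X$.

By the definition of $\Delta$, there is an isotopy $\varphi_s:K\to Y^s\times\mathbb C$ along $[0,1]$ such that $\varphi_1$ represents $\Delta$. By Lemma 1.2(1), the class
$$\langle R_s\rangle\circ\mathcal D_s\circ\varphi_s$$
does not depend on $s\in(0,1]$. By Lemma 4.7, it is the class of $\Phi$ on $K$.

Let $\operatorname{pr}$ denote the projection $Y'_s\times\mathbb C\to Y'_s$. Letting $s\to0$, we see that $\Phi$ has representatives on $K$ arbitrarily close to
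$$R_0\circ\operatorname{pr}\circ\,\mathcal D_0\circ\varphi_0 .$$
Since $r_0^2=b^{2k}$, this map takes values in $\{A=D\}$. Its image is small by Lemma 4.9. Hence some representative of $\Phi$ has small image, and so every representative does.

In particular, an equivariant representative maps $K$ into the image of $\Omega$ under an automorphism of $X$. That image is a Runge domain biholomorphic to $\mathbb C^4$. ∎

## 5 Proof of the Existence Theorem

We construct inductively:

- invariant convex sets $K_j\subset X$;
- equivariant Runge embeddings $\varphi_j$ of $K_j$ in $X$;
- Runge domains $\Omega_j\supset\varphi_j(K_j)$, with biholomorphisms $\chi_j:\Omega_j\to\mathbb C^4$;
- closed balls $L_j=\{|\chi_j|\le\varrho_j\}$, with $\varrho_j\ge j+1$.

They are to satisfy
$$\varphi_j(K_j)\subset\operatorname{int}L_j,\qquad L_j\subset\operatorname{int}K_{j+1}, \tag{5.1}$$
$$|\chi_j\circ\varphi_j-\chi_{j-1}|<2^{-j-2}\quad\text{on }L_{j-1}\qquad(j\ge1). \tag{5.2}$$

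Start with any invariant convex set $K_0$ with nonempty interior. Given $K_j$, the Contraction Theorem provides $\varphi_j$, $\Omega_j$ and a first choice of $\chi_j$.

For $j\ge1$, the ball $L_{j-1}$ is convex in $X$. Therefore
$$\psi=\chi_j\circ\varphi_j\circ\chi_{j-1}^{-1}$$
is a Runge embedding of a closed Euclidean ball in $\mathbb C^4$. The maps $\mu^{-1}(\psi(\mu u)-\psi(0))$, together with paths of affine maps, show that $\psi$ is isotopic to the inclusion. By Theorem 4.1, we can compose $\chi_j$ with an automorphism of $\mathbb C^4$ so that (5.2) holds. Then choose $\varrho_j$ large, and let $K_{j+1}$ be the holomorphic hull of an invariant compact neighbourhood of $L_j$. This gives (5.1).

Let $M$ be the direct limit of the open embeddings
$$\varphi_j:\operatorname{int}K_j\to\operatorname{int}K_{j+1}.$$
It is a complex manifold with a holomorphic action of $G$. Injective equivariant maps preserve stabilizers, so the action is effective and has no fixed point.

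By (5.1), $M$ is the increasing union of the balls $L_j$. By (5.2), the maps $\chi_j$ converge uniformly on compact sets to a holomorphic map $\chi:M\to\mathbb C^4$ with
$$|\chi-\chi_j|\le\tfrac14\quad\text{on }L_j .$$
The Cauchy estimates show that $\chi$ is nondegenerate at the centre of $L_0$. Being a nondegenerate limit of injective holomorphic maps, $\chi$ is injective. By a degree argument, its image contains the open ball of radius $\varrho_j-\frac14$ for every $j$.

Thus $\chi$ is a biholomorphism of $M$ onto $\mathbb C^4$. A generator of $G$, transported by $\chi$, is a holomorphic automorphism of $\mathbb C^4$ of order $m$ without fixed points. ∎

## References

[1] P. Ahern and W. Rudin, *Periodic automorphisms of $\mathbb C^n$*, Indiana Univ. Math. J. 44 (1995).

[2] E. Andersén and L. Lempert, *On the group of holomorphic automorphisms of $\mathbb C^n$*, Invent. Math. 110 (1992).

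[3] G. E. Bredon, *Introduction to Compact Transformation Groups*, Academic Press, 1972.

[4] P. E. Conner and E. E. Floyd, *On the construction of periodic maps without fixed points*, Proc. Amer. Math. Soc. 10 (1959).

[5] W. Danielewski, *On the cancellation problem and automorphism groups of affine algebraic varieties*, preprint, Warsaw, 1989.

[6] H. Derksen and F. Kutzschebauch, *Nonlinearizable holomorphic group actions*, Math. Ann. 311 (1998).

[7] A. Dubouloz and D. R. Finston, *On exotic affine 3-spheres*, J. Algebraic Geom. 23 (2014).

[8] F. Forstnerič, *Stein Manifolds and Holomorphic Mappings*, second edition, Springer, 2017.

[9] F. Forstnerič and J.-P. Rosay, *Approximation of biholomorphic mappings by automorphisms of $\mathbb C^n$*, Invent. Math. 112 (1993); erratum, 118 (1994).

[10] R. Haynes, S. Kwasik, J. Mast and R. Schultz, *Periodic maps on $\mathbb R^7$ without fixed points*, Math. Proc. Cambridge Philos. Soc. 132 (2002).

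[11] J. M. Kister, *Examples of periodic maps on Euclidean spaces without fixed points*, Bull. Amer. Math. Soc. 67 (1961).

[12] H. Kraft, *Challenging problems on affine $n$-space*, Séminaire Bourbaki, Exp. 802, Astérisque 237 (1996).

[13] T. Petrie and J. D. Randall, *Finite-order algebraic automorphisms of affine varieties*, Comment. Math. Helv. 61 (1986).

[14] J.-P. Rosay and W. Rudin, *Holomorphic maps from $\mathbb C^n$ to $\mathbb C^n$*, Trans. Amer. Math. Soc. 310 (1988).

[15] D. Varolin, *The density property for complex manifolds and geometric structures*, J. Geom. Anal. 11 (2001); Part II, Internat. J. Math. 11 (2000).
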